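\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{definition}
\newtheorem{claim}{Claim}

\numberwithin{equation}{section}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Fn}{Fn}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\A}{\mathcal A}
\newcommand{\I}{\mathcal I}
\newcommand{\F}{\mathcal F}
\newcommand{\res}{\mathord{\restriction}}

\title[The splitting number can be singular]{A short proof that the splitting number can be singular}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{splitting number, singular cardinal, matrix iteration}
\subjclass[2020]{03E17, 03E35}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Dow and Shelah that $\mathfrak s$ can
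be singular, of any uncountable cofinality. The forcing is a ccc matrix
iteration whose rows have many automorphisms.
\end{abstract}

\maketitle

\section{Introduction}

Two cardinal invariants will be needed; see \cite{vD} for background. A set
$x\subseteq\omega$ \textit{splits} $y\subseteq\omega$ if $y\cap x$ and
$y\setminus x$ are both infinite. The splitting number $\mathfrak s$ is the
least size of a family that contains, for every infinite $y\subseteq\omega$, a
set splitting $y$. The cardinal $\mathfrak p$ is the least size of a family of
subsets of $\omega$ that has infinite finite intersections but no infinite
pseudointersection.

Dow and Shelah \cite{DS} observed that $\cf(\mathfrak s)$ is uncountable. Their
main theorem is that, for each uncountable regular $\kappa$, some ccc poset
forces $\mathfrak s=\lambda$ for a cardinal $\lambda>\kappa$ of cofinality
$\kappa$. Their $\lambda$ is a strong limit in the ground model. We prove the
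following, which gives their theorem on taking $\lambda=\kappa^{+\kappa}$.

\begin{theorem}\label{main}
For every singular cardinal $\lambda$ of uncountable cofinality there is a ccc
poset $\PP$ that forces $\mathfrak s=\lambda$.
\end{theorem}

Fix such a $\lambda$, let $\kappa=\cf(\lambda)$, and fix an increasing sequence
of cardinals $\langle\mu_j:j<\kappa\rangle$ cofinal in $\lambda$ with
$\kappa\le\mu_0$. The reals of our extension will be those of an increasing
chain of models $\langle V_j:j<\kappa\rangle$ with three properties.
\begin{enumerate}
\item[(A)] There are $\lambda$ Cohen reals such that each infinite subset of
$\omega$ in $V_j$ is split by all but at most $\mu_j$ of them.
\item[(B)] $V_j$ satisfies $\mathfrak p>\mu_j$.
\item[(C)] Every subset of $\omega$ in the extension fails to split some
infinite set in $V_0$.
\end{enumerate}
Property (A) gives $\mathfrak s\le\lambda$, and (B) and (C) together give
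$\mathfrak s\ge\lambda$.

From \cite{DS} we keep the plan of a matrix iteration with $\kappa$ rows, in
which Laver style posets diagonalize coherent sequences of filters and higher
rows have larger splitting families. Matrix iterations are due to Blass and
Shelah \cite{BS} and were developed by Brendle and Fischer \cite{BF}. Most of
the work in \cite{DS} goes into finding coherent filters of small character. We
do not need such filters for (C): there is only one set to deal with at a time,
and a canonical chain of ideals supplies the filters. Since they are canonical,
(A) follows by symmetry. The use of symmetric iterations, in which every name
has a small history, to preserve a splitting family comes from Goldstern,
Kellner, Mej\'{\i}a and Shelah \cite{GKMS}. The proof below assumes only
textbook facts about iterated forcing.

\section{A Laver style poset for a family of filters}

Filters are proper and contain the cofinite subsets of $\omega$. Let
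$\vec\F=\langle\F_e:e\in T\rangle$ be a family of filters. A \textit{stem} is a
function from a finite subset of $T$ into $[\omega]^{<\omega}$. Two stems are
\textit{consistent} if their union is a function. For $e\in\dom u$, the stem
$u+(e,n)$ is obtained from $u$ by adding $n$ to $u(e)$.

\begin{definition}
A set $S$ of stems with a common domain $E$ is open if
\[\{n:u+(e,n)\in S\}\in\F_e\quad\text{for all $u\in S$ and $e\in E$.}\]
The poset $\QQ(\vec\F)$ consists of the pairs $(s,S)$ with $S$ open and
$s\in S$. We put $(s',S')\le(s,S)$ if $\dom s'\supseteq\dom s$ and
$u\res\dom s\in S$ for all $u\in S'$.
\end{definition}

This is a preorder, in which $(s,S)$ is equivalent to $(u,S)$ for every
$u\in S$. For a single ultrafilter, topologies of this kind go back to Sirota
and Louveau; see \cite{Va}.

If $s$ and $s'$ are consistent, then $(s,S)$ and $(s',S')$ have the common
extension
\begin{equation}\label{meet}
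\bigl(s\cup s',\ \{u\cup u':u\in S\text{ and }u'\in S'\text{ are consistent}\}\bigr).
\end{equation}
It follows that $(s,S)$ and $(s',S')$ are compatible if and only if some member
of $S$ is consistent with some member of $S'$.

Let $q_{e,n}$ be the condition whose stem is $\{(e,\{n\})\}$ and whose open set
consists of all $u$ with domain $\{e\}$ and $n\in u(e)$. Given a generic filter
$K$, let $L_e=\{n:q_{e,n}\in K\}$.

\begin{lemma}\label{diag}
$L_e$ is an infinite pseudointersection of $\F_e$.
\end{lemma}

\begin{proof}
The conditions $(s,S)$ with $e\in\dom s$ are dense; fix one. There are
infinitely many $n$ with $s+(e,n)\in S$, and for each of them $(s,S)$ is
compatible with $q_{e,n}$. So $L_e$ is infinite. If $a\in\F_e$, then
$(s,\{u\in S:u(e)\subseteq s(e)\cup a\})$ extends $(s,S)$ and forces
$L_e\subseteq s(e)\cup a$.
\end{proof}

The next lemma adapts Shelah's lemma on Laver forcing with a filter
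\cite[1.9]{Sh}, which is also used in \cite{DS}. The proof is a rank argument
in the style of Baumgartner and Dordal \cite{BD}.

\begin{lemma}\label{rank}
Let $W\subseteq W'$ be transitive models of ZFC. Let
$\vec\F=\langle\F_e:e\in T\rangle$ and $\vec\F'=\langle\F'_e:e\in T'\rangle$ be
families of filters in $W$ and $W'$ respectively, with $T\subseteq T'$ and
$\F'_e\cap W=\F_e$ for $e\in T$. Then $\QQ=\QQ(\vec\F)^W$ is a suborder of
$\QQ'=\QQ(\vec\F')^{W'}$, and if $K$ is $\QQ'$-generic over $W'$, then
$K\cap\QQ$ is $\QQ$-generic over $W$.
\end{lemma}

\begin{proof}
Clearly $\QQ\subseteq\QQ'$, and the two posets agree on order and
compatibility. It suffices to show that every predense $D\subseteq\QQ$ in $W$
is predense in $\QQ'$. Fix $(s',S')\in\QQ'$ and let $E=T\cap\dom s'$.

Working in $W$, we assign ranks to stems $v$ with domain $E$. Give $v$ rank $0$
if it is consistent with a member of $S$ for some $(s,S)\in D$. If $v$ has no
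rank below $\rho>0$, give it rank $\rho$ if, for some $e\in E$, the set
\[N=\{n:v+(e,n)\text{ has rank less than }\rho\}\]
satisfies $\omega\setminus N\notin\F_e$. The stems that receive no rank form an
open set. If this set were nonempty, it would give a condition incompatible
with every member of $D$. So every $v$ has a rank.

Choose $u\in S'$ so that the rank $\rho$ of $v=u\res E$ is least. Suppose that
$\rho>0$, and take $e$ and $N$ as above. Since $N\in W$, we have
$\omega\setminus N\notin\F'_e$. Hence $u+(e,n)\in S'$ for some $n\in N$,
contrary to the choice of $u$. So $v$ is consistent with some $w\in S$, where
$(s,S)\in D$. As $\dom w\subseteq T$, the stem $u$ is also consistent with $w$.
Thus $(s',S')$ is compatible with $(s,S)$.
\end{proof}

\section{A chain of ideals}\label{ideals}

Let $\langle\A_j:j<\kappa\rangle$ be an increasing chain of Boolean subalgebras
of $\mathcal P(\omega)$ that contain the finite sets. A subscript ${<}j$
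denotes the union over all $i<j$.

\begin{definition}\label{defI}
$\I_0$ is the ideal of finite sets. For $j>0$, $\I_j$ is the set of
$y\in\A_j$ such that every $a\in\A_{<j}\setminus\I_{<j}$ has a subset
$b\in\A_{<j}\setminus\I_{<j}$ disjoint from $y$.
\end{definition}

By induction, $\I_j$ is a proper ideal of $\A_j$ and $\I_j\cap\A_i=\I_i$ for
$i<j$. Indeed, $\I_j$ is closed downwards in $\A_j$, and it is closed under
finite unions because we can shrink $a$ twice. If $y\in\I_{<j}$, then
$b=a\setminus y$ shows that $y\in\I_j$. If $y\in\A_{<j}\setminus\I_{<j}$, then
$a=y$ shows that $y\notin\I_j$. Note that $\I_j$ depends only on
$\langle\A_i:i\le j\rangle$. Let $\I=\bigcup_{j<\kappa}\I_j$.

\begin{lemma}\label{finite}
For every $y\in\A_k\setminus\I$ there is a finite $B\subseteq\A_k$ with
$y\in B$ such that the sets $z=\bigcap B$ and $z_j=\bigcap(B\cap\A_j)$ satisfy
$z\notin\I$ and
\begin{equation}\label{trace}
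b\cap z\in\I\iff b\cap z_j\in\I\qquad\text{for all $j<\kappa$ and $b\in\A_j$.}
\end{equation}
Here $\bigcap\emptyset=\omega$.
\end{lemma}

\begin{proof}
We use induction on $k$, so we may assume that $y\notin\A_{<k}$. If $k=0$, take
$B=\{y\}$. Otherwise, as $y\notin\I_k$, there is an $a\in\A_{<k}\setminus\I$
such that $y$ meets every subset of $a$ that lies in $\A_{<k}\setminus\I$. Then
\begin{equation}\label{same}
c\cap y\in\I\iff c\in\I\qquad\text{for all $c\in\A_{<k}$ with $c\subseteq a$,}
\end{equation}
because if $c\notin\I$, then $c$ itself witnesses that $c\cap y\notin\I_k$.

The induction hypothesis, applied to $a$, gives $B'\subseteq\A_{<k}$ with
associated sets $z'\subseteq a$ and $z'_j$. Let $B=B'\cup\{y\}$. Then
$z=z'\cap y\notin\I$ by \eqref{same}. For $j\ge k$ we have $z_j=z$. For $j<k$
we have $z_j=z'_j$, and for $b\in\A_j$, \eqref{same} and the choice of $B'$
give
\[b\cap z\in\I\iff b\cap z'\in\I\iff b\cap z_j\in\I.\qedhere\]
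\end{proof}

\section{The construction of $\PP$}

We write $P\lessdot Q$ if $P$ is a complete suborder of $Q$. A \textit{nice
name} for a subset of a countable set $X$ has the form
$\bigcup_{x\in X}\{\check x\}\times A_x$, where each $A_x$ is an antichain.

We define posets $\PP_{j,\beta}$, for $j<\kappa$, by recursion on
$1\le\beta\le\lambda^+$. Each row is a finite support iteration that starts by
adding $\lambda$ Cohen reals. The recursion maintains that
$\PP_{i,\beta}\lessdot\PP_{j,\beta}$ for $i<j$; this is checked in
Lemma~\ref{matrix}. Given a generic filter $G$, we write $V_{j,\beta}$ for
$V[G\cap\PP_{j,\beta}]$. At stage $\beta$ we apply Section~\ref{ideals} to the
algebras $\A_j=\mathcal P(\omega)\cap V_{j,\beta}$.

\begin{definition}
A code at stage $\beta$ is a pair
$t=(\varepsilon,\langle B_j:i_t\le j<\kappa\rangle)$ in $V$, where
$\varepsilon\in\{0,1\}$, $i_t<\kappa$, and each $B_j$ is a set of at most
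$\mu_j$ nice $\PP_{j,\beta}$-names for subsets of $\omega$.
\end{definition}

A code determines filters $\F^t_j\in V_{j,\beta}$ by recursion on $j\ge i_t$.
The \textit{candidate} at $j$ is the family generated in $\A_j$, under finite
intersections and supersets, by the cofinite sets, the values of the names in
$B_j$ and, if $\varepsilon=1$, the complements of the members of $\I_j$. If the
candidate is a filter and its intersection with $\A_i$ is $\F^t_i$ whenever
$i_t\le i<j$, we let $\F^t_j$ be the candidate. Otherwise $\F^t_j$ is generated
in $\A_j$ by the cofinite sets and the earlier filters $\F^t_i$. In both cases
\begin{equation}\label{coherent}
\F^t_j\cap V_{i,\beta}=\F^t_i\qquad\text{for $i_t\le i<j$.}
\end{equation}

We diagonalize all of these filters at once, each of them infinitely often. Let
\[T_{j,\beta}=\{(t,n):t\text{ is a code at stage }\beta,\ i_t\le j,\ n\in\mathbb Z\},\]
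and let $\dot\QQ_{j,\beta}$ be the $\PP_{j,\beta}$-name for
$\QQ(\langle\F^t_j:(t,n)\in T_{j,\beta}\rangle)$.

\begin{definition}
$\PP_{j,\beta}$ consists of the finite functions $p$ with
$0\in\dom p\subseteq\beta$ such that
\begin{enumerate}
\item $p(0)\in\Fn(\lambda\times\omega,2)$, and
\item for $0<\gamma\in\dom p$, $p(\gamma)=(s,\dot S)$, where $s\in V$ is a stem
with domain contained in $T_{j,\gamma}$, $\dot S$ is a nice
$\PP_{j,\gamma}$-name for a set of stems with domain $\dom s$, and
$\Vdash_{\PP_{j,\gamma}}(s,\dot S)\in\dot\QQ_{j,\gamma}$.
\end{enumerate}
We put $p\le q$ if $\dom p\supseteq\dom q$, $p(0)\supseteq q(0)$, and
$p\res\gamma\Vdash p(\gamma)\le q(\gamma)$ for $0<\gamma\in\dom q$. Finally,
$\PP_j=\PP_{j,\lambda^+}$ and $\PP=\bigcup_{j<\kappa}\PP_j$.
\end{definition}

Requiring the stems to be decided only passes to a dense subset of the usual
iteration. Say that $p$ and $q$ are \textit{aligned} if $p(0)\cup q(0)$ is a
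function and the stems of $p(\gamma)$ and $q(\gamma)$ are consistent whenever
$0<\gamma\in\dom p\cap\dom q$. By \eqref{meet}, aligned conditions are
compatible in any row that contains them.

\begin{lemma}\label{matrix}
$\PP_{i,\beta}\lessdot\PP_{j,\beta}\lessdot\PP$ for $i<j$, and all of these
posets are ccc.
\end{lemma}

\begin{proof}
The first relation is proved by the usual induction on $\beta$, as in
\cite{BF}. It is trivial for $\beta=1$. For $\beta>1$, the induction hypothesis,
\eqref{coherent} and Lemma~\ref{rank} show that $\PP_{i,\beta}$ is a suborder
of $\PP_{j,\beta}$.

Suppose that $\beta=\gamma+1$, and let $G*K$ be $\PP_{j,\beta}$-generic. Then
$G\cap\PP_{i,\gamma}$ is generic, and by Lemma~\ref{rank},
$K\cap\QQ_{i,\gamma}$ is generic over $V_{i,\gamma}$. So every generic filter
on $\PP_{j,\beta}$ restricts to one on $\PP_{i,\beta}$, which means that
$\PP_{i,\beta}\lessdot\PP_{j,\beta}$.

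Suppose that $\beta$ is a limit. Incompatibility is preserved, since any two
conditions appear at an earlier stage. Given $p\in\PP_{j,\beta}$, choose
$\gamma<\beta$ with $p\in\PP_{j,\gamma}$, and choose $r\in\PP_{i,\gamma}$ all of
whose extensions in $\PP_{i,\gamma}$ are compatible with $p$. If $r'\le r$ in
$\PP_{i,\beta}$, take $q\in\PP_{j,\gamma}$ below $p$ and $r'\res\gamma$. Then
$q\cup r'\res[\gamma,\beta)$ is below $p$ and $r'$. So $r$ is a reduction of
$p$ to $\PP_{i,\beta}$.

Since $\PP$ is the union of the $\lessdot$-chain $\langle\PP_j:j<\kappa\rangle$,
we also have $\PP_{j,\beta}\lessdot\PP_j\lessdot\PP$. The Cohen part and the
stems of a condition amount to one finite function with values in a fixed
countable set. By the $\Delta$-system lemma, every uncountable set of
conditions contains two that are aligned.
\end{proof}

For a $\PP$-generic $G$, let $V_j=V[G\cap\PP_j]$. Nice names are countable, so
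every subset of $\omega$ in $V[G]$ belongs to $V_{j,\beta}$ for some $j<\kappa$
and $\beta<\lambda^+$.

\section{A splitting family of size $\lambda$}

For $\alpha<\lambda$, let $\dot x_\alpha$ name the Cohen real
$\{n:(\exists p\in G)\ p(0)(\alpha,n)=1\}$. We now prove (A).

\begin{lemma}\label{split}
Every infinite $y\subseteq\omega$ in $V_j$ is split by $x_\alpha$ for all but
at most $\mu_j$ many $\alpha<\lambda$.
\end{lemma}

\begin{proof}
Fix $j$. For $\alpha<\lambda$ and $m\in\omega$ we define an automorphism
$\pi=\pi_{\alpha,m}$ of $\PP_j$. It acts coordinatewise, preserves the domains
of conditions, and maps $\PP_{i,\beta}$ onto itself for all $i\le j$ and all
$\beta$. At coordinate $0$, it reverses the values of $p(0)$ at the points
$(\alpha,n)$ with $n\ge m$.

Suppose that $\pi$ has been defined on $\PP_{j,\gamma}$, and hence on
$\PP_{j,\gamma}$-names. For a code $t$ at stage $\gamma$ with $i_t\le j$, let
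$\pi t$ be the code obtained by replacing $B_i$ with $\pi[B_i]$ for
$i_t\le i\le j$, leaving $\varepsilon$ and the later $B_i$ unchanged. This
permutes these codes, so
\[\sigma(t,n)=\begin{cases}(t,n)&\text{if }\pi t=t,\\
(\pi t,n+m)&\text{if }\pi t\ne t\end{cases}\]
is a permutation of $T_{j,\gamma}$. It maps $T_{i,\gamma}$ onto itself for each
$i\le j$. Let it act on stems by $\sigma u=u\circ\sigma^{-1}$, and define $\pi$
at coordinate $\gamma$ by
\[\pi(s,\dot S)=\bigl(\sigma s,\ \{((\sigma u)\check{\ },\pi q):(\check u,q)\in\dot S\}\bigr).\]

To see that this works, let $G$ be $\PP_{j,\gamma}$-generic and let
$G'=\pi[G]$. For $i\le j$, the map $\pi$ restricts to an automorphism of
$\PP_{i,\gamma}$, so $G$ and $G'$ give the same model $V_{i,\gamma}$. They
therefore give the same algebras $\A_i$ and the same ideals $\I_i$. Also
$(\pi\dot y)[G']=\dot y[G]$ for every name $\dot y$. By induction on $i\le j$,
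the filter $\F^{\pi t}_i$ computed from $G'$ equals the filter $\F^t_i$
computed from $G$. Thus $\sigma$ induces an isomorphism from
$\dot\QQ_{i,\gamma}[G]$ onto $\dot\QQ_{i,\gamma}[G']$, and it takes
$(s,\dot S)[G]$ to $(\pi(s,\dot S))[G']$. It follows that $\pi$ is an
automorphism of each $\PP_{i,\gamma+1}$, $i\le j$; its inverse is defined in
the same way from $\pi^{-1}$ and $\sigma^{-1}$. At limit stages we take unions.

\begin{claim}\label{support}
For each $p\in\PP_j$ there is a set $A(p)\subseteq\lambda$ of size at most
$\mu_j$ such that $\pi_{\alpha,m}p=p$ for all $\alpha\notin A(p)$ and all $m$.
\end{claim}

We use induction on $\max\dom p$. Only finitely many $\alpha$ occur in $p(0)$.
An entry $p(\gamma)=(s,\dot S)$ is fixed by $\pi$ provided that $\pi$ fixes
every condition that occurs in $\dot S$, and every condition that occurs in a
name in $B_i$, $i_t\le i\le j$, for one of the finitely many codes $t$ in
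$\dom s$. These conditions lie in $\PP_{j,\gamma}$, and there are at most
$\mu_j$ of them because $|j|<\kappa\le\mu_j$. The induction hypothesis now
gives the claim.

\begin{claim}\label{compatible}
For all $p\in\PP_j$ and $\alpha<\lambda$ there is an $m$ such that
$\pi_{\alpha,m}p$ is compatible with $p$.
\end{claim}

Choose $m$ greater than every $n$ with $(\alpha,n)\in\dom p(0)$, and greater
than $|n-n'|$ whenever $(t,n)$ and $(t',n')$ are in the domain of a stem of
$p$. Then $p(0)$ is fixed. If $s$ is a stem of $p$ and both $e$ and $\sigma e$
are in $\dom s$, then $\sigma e=e$ by the choice of $m$. So $s$ and $\sigma s$
are consistent. Thus $p$ and $\pi_{\alpha,m}p$ are aligned, which proves the
claim.

Now let $\dot y$ be a nice $\PP_j$-name for $y$. Let $\alpha$ lie outside
$A(q)$ for each of the countably many conditions $q$ that occur in $\dot y$, so
that every $\pi_{\alpha,m}$ fixes $\dot y$. Suppose that some $p\in\PP_j$
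forces $\dot y$ to be infinite and almost contained in $\dot x_\alpha$. Take
$\pi=\pi_{\alpha,m}$ as in Claim~\ref{compatible}. Since $\pi\dot x_\alpha$ is
forced to be almost equal to $\omega\setminus\dot x_\alpha$, the condition
$\pi p$ forces $\dot y$ to be almost disjoint from $\dot x_\alpha$. This
contradicts the compatibility of $p$ and $\pi p$. The same argument applies to
$\omega\setminus\dot x_\alpha$, so $x_\alpha$ splits $y$.
\end{proof}

\section{Producing unsplit sets}

What remains is to establish (B) and (C).

\begin{lemma}\label{unsplit}
Let $G$ be $\PP$-generic.
\begin{enumerate}
\item For each $j<\kappa$, $V_j$ satisfies $\mathfrak p>\mu_j$.
\item Every $y\subseteq\omega$ in $V[G]$ fails to split some infinite subset of
$\omega$ in $V_0$.
\end{enumerate}
\end{lemma}

We first deduce the theorem. The argument is a standard one about ccc posets
that add no splitting reals; such posets are studied in \cite{BJP}.

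\begin{proof}[Proof of Theorem \ref{main}]
The poset $\PP$ is ccc, and by Lemma~\ref{split} it forces that
$\{x_\alpha:\alpha<\lambda\}$ is a splitting family. It suffices to show, for
each $j<\kappa$, that $\mathfrak s>\mu_j$ in $V[G]$. Work in $V_j$, and let $R$
be the ccc quotient $\PP/(G\cap\PP_j)$.

Let $\dot y$ be an $R$-name for a subset of $\omega$ and let
$a\subseteq\omega$ be infinite. We find an infinite $b\subseteq a$ such that
every condition forces that $\dot y$ does not split $b$. Recursively choose an
almost decreasing sequence of infinite sets $a_\xi\subseteq a$ and pairwise
incompatible conditions $r_\xi$ such that $r_\xi$ forces that $\dot y$ does not
split $a_\xi$. At a countable stage $\xi$, let $c\subseteq a$ be an infinite
pseudointersection of the earlier sets. If the earlier conditions form a
maximal antichain, then $b=c$ is as required. Otherwise, take $r$ incompatible
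with all of them. Lemma~\ref{unsplit}(2), applied to the preimage of $\dot y$
under the increasing enumeration of $c$, gives suitable $r_\xi\le r$ and
$a_\xi\subseteq c$ in $V_j$. As $R$ is ccc, the recursion stops at a countable
stage.

Now let $\dot y_\xi$, for $\xi<\mu_j$, be $R$-names for subsets of $\omega$.
Since $\mathfrak p>\mu_j$ in $V_j$, the previous paragraph lets us choose an
almost decreasing sequence of infinite sets $\langle b_\xi:\xi\le\mu_j\rangle$
such that, for each $\xi<\mu_j$, $R$ forces that $\dot y_\xi$ does not split
$b_\xi$. Then $R$ forces that no $\dot y_\xi$ splits $b_{\mu_j}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{unsplit}]
(1) Consider a family in $V_j$ of at most $\mu_j$ subsets of $\omega$, all of
whose finite intersections are infinite. It is the set of values of a set
$B\in V$ of at most $\mu_j$ nice $\PP_j$-names. These are
$\PP_{j,\beta}$-names for some $\beta<\lambda^+$. Let $t$ be the code at stage
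$\beta$ with $\varepsilon=0$, $i_t=j$ and $B_k=B$ for all $k\ge j$. Then
$\F^t_j$ contains the family. By Lemma~\ref{diag}, the set
$L_{(t,0)}\in V_{j,\beta+1}$ is an infinite pseudointersection of it.

(2) Choose $k<\kappa$ and $\beta<\lambda^+$ with $y\in V_{k,\beta}$, and
consider the algebras and ideals of stage $\beta$. Replacing $y$ by its
complement if necessary, we may assume that $y\notin\I$. Take $B$, $z$ and
$z_j$ from Lemma~\ref{finite}. For each $a\in B$ choose a nice
$\PP_{i,\beta}$-name for $a$, where $i$ is least with $a\in\A_i$. Let $B_j$ be
the set of names chosen for the members of $B\cap\A_j$. The sequence
$\langle B_j:j<\kappa\rangle$ is determined by finitely many names and
ordinals, so it lies in $V$. Hence $t=(1,\langle B_j:j<\kappa\rangle)$ is a
code at stage $\beta$ with $i_t=0$. By \eqref{trace}, its candidate at $j$ is
\[\{b\in\A_j:z_j\setminus b\in\I\}=\{b\in\A_j:z\setminus b\in\I\}.\]
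Since $z\notin\I$, these are the restrictions of a single filter. So $\F^t_j$
is the candidate for every $j$, and in particular $y\in\F^t_k$.

Let $e=(t,0)$. By Lemma~\ref{diag}, applied in row $k$, the set $L_e$ is
infinite and almost contained in $y$. As $i_t=0$, all the conditions $q_{e,n}$
belong to $\QQ_{0,\beta}$. Therefore $L_e\in V_{0,\beta+1}\subseteq V_0$.
\end{proof}

\end{document}
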